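\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\tal}{\widetilde\alpha}
\newcommand{\tP}{\widetilde P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rmk}{\smallskip\noindent{\bf Comment.\ }}
\renewcommand{\hat}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
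\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Galois action in DAHA modules]
{Galois action in DAHA modules\\ for arbitrary root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cherednik attached to an elliptic curve over a number field $K$ an
action of the absolute Galois group $G_K$ in rigid DAHA-modules of
type $A_1$ at roots of unity, and asked for its extension to other
root systems. We construct this action for all reduced root systems
and all primes $p$, and find its exact range. An irreducible $p$-adic
module carries an action of an open subgroup of $G_K$ for every
elliptic curve if and only if its $SL_2(\Z)$-orbit is finite. After an
explicit cyclotomic extension, the Galois group permutes the rigid
modules through the modular group. The whole $G_K$ acts semilinearly
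in every perfect module, in particular in all nonsymmetric Verlinde
algebras, with no central extension. For $q$-families of perfect
modules, the actions at different roots of unity come from one
projective system.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let
$G_K=\Gal(\Qb/K)$. The Main Theorem of \cite{C3} provides an action of
$G_K$ in the images of the {\em elliptic braid group\,} in certain
{\em rigid modules\,} of the double affine Hecke algebra (DAHA) of
type $A_1$. There $q$ is a root of unity, and the modules are reduced
modulo powers of an odd prime not dividing its order. The action is by
conjugation with semilinear operators, which represent a central
extension of $G_K$.

That proof uses the Deligne-Simpson problem for four points of
$\mathbb P^1$ and the classification of modules in rank one. In this
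setting Katz' theory \cite{Ka} applies as well, for any prime. The
extension to other root systems, at least for {\em perfect
modules\,}, is proposed in the concluding remarks of \cite{C3}, and is
stated as an expectation for all rigid modules in \cite{C4}. We prove
it for all reduced root systems. No classification is used; we
degenerate $E$ to the Tate curve, where the Galois action can be
written down.

\subsection{\bf The case of Tate modules}
For $q=t=1$, DAHA is the group algebra of
$W\ltimes(H_1(E,\Z)\otimes P)$, where $W$ is the Weyl group and $P$ is
the weight lattice. An irreducible module lies over a $W$-orbit of
characters of $H_1(E,\Z)\otimes P$. Its $SL_2(\Z)$-orbit is finite
exactly when these characters have finite order, say $l$. The Galois
group moves them through the Tate module of $E$, so it fixes the
module after $E[l]$ is adjoined to $K$. This suggests that the
relevant condition is the finiteness of the modular orbit, which is
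weaker than rigidity. We show that this is so for all roots of unity
$q,t$.

\subsection{\bf The main results of the paper}
Let $R$ be a reduced irreducible root system, and let the parameters
of DAHA belong to $\mu_N$ for even $N$. The prime $p$ is arbitrary.
Claims $(i,ii,iii)$ below are from Main Theorem \ref{MAIN}.

$(i)$ An irreducible module over $\Qb_p$ admits an action of an open
subgroup of $G_K$ for every $E/K$ if and only if its
$SL_2(\Z)$-orbit is finite. This includes all rigid modules. The
curves over $\Q$ suffice for the converse.

$(ii)$ The group $G_{K(\mu_{Ne})}$ preserves the $SL_2(\Z)$-orbit of
any rigid module. Here $e$ is an explicit constant depending only on
$R$. In particular, this group acts in every $SL_2(\Z)$-invariant
rigid module. In types $A_{n\le4},B_n,C_n,G_2$, the Galois group of
$K(\mu_{Ne},E[e])$ acts in all rigid modules.

$(iii)$ In a perfect module, semisimple or not, the actions of the
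braid group, of the projective $PSL_2(\Z)$ and of $G_\Q$ combine into
one canonical semilinear representation. Its restrictions give the
action of the whole $G_K$ for all $E/K$. Rigidity is not needed here.

$(iv)$ Corollary \ref{COMPAT} addresses the other problem raised in
\cite{C3}, the compatibility for different roots of unity. We obtain
it for perfect modules that belong to a $q$-family.

We do not know whether the last claim of $(ii)$ holds for the
remaining root systems; see Section \ref{sec:persp}.
\smallskip

{\sf Related work.}
The formulas of Theorem \ref{TATE} are those of Drinfeld and
Ihara-Matsumoto \cite{Dr,IM} for the usual braid groups, and we derive
them by the method of Puiseux series from \cite{IM}. For the punctured
Tate curve and its configuration spaces, i.e.\ in type $A$, see
Nakamura \cite{Na} and Enriquez \cite{En}. Deducing Galois descent
from the finiteness of a set of local systems is Simpson's argument
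\cite{Si}. Our completions of DAHA follow Lusztig \cite{Lu}. The main
new steps are the finiteness in Theorem \ref{FINITE} and
Proposition \ref{GALGAUGE}. The latter places the Galois action at the
Tate curve inside a connected family of automorphisms of the completed
DAHA.

\section{\sc DAHA and rigidity}

\subsection{\bf Main definitions}
Let $R\subset\R^n$ be a reduced irreducible root system with
$(\al,\al)=2$ for short roots. We set $\nu_\al=(\al,\al)/2$ and
$\al^\vee=\al/\nu_\al$. As usual, $W,Q,Q^\vee,P$ are the Weyl group and
the root, coroot and weight lattices, and $\rho$ is the half-sum of
the positive roots. Let $m\ge1$ be minimal with $m(P,P)\subset\Z$.

Add to $\R^n$ two isotropic vectors $\delta,\La$ orthogonal to it,
with $(\La,\delta)=1$. The affine roots are
$\tal=\al+j\nu_\al\delta$ for $j\in\Z$, and
$\tal^\vee=\al^\vee+j\delta$. The simple ones are $\al_1,\dots,\al_n$
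and $\al_0=\delta-\vartheta$, where $\vartheta$ is the maximal short
root. For $b\in P$, let
$$
[b](x)=x+(x,\delta)b-\bigl((x,b)+(x,\delta)(b,b)/2\bigr)\delta .
$$
Then $W^a=W\ltimes[Q]=\langle s_0,\dots,s_n\rangle$ and
$W^e=W\ltimes[P]=\Pi\ltimes W^a$, where $\Pi\simeq P/Q$ permutes the
$\al_i$. These groups preserve the lattices
$\tP=P\oplus\frac1{2m}\Z\delta$ and $\mathbf L=\tP\oplus\Z\La$.

The {\em elliptic braid group\,} $\cB$ is generated by
$T_0,\dots,T_n$, the group $\Pi$ and the lattice $\{X_b,\ b\in\tP\}$.
The $T_i$ satisfy the braid relations, and
\begin{align}\label{rel}
&\pi T_i\pi^{-1}=T_j\ \text{ if }\ \pi(\al_i)=\al_j,\qquad
\pi X_b\pi^{-1}=X_{\pi(b)},\\
&T_iX_bT_i=X_{b-\al_i}\ \text{ if }\ (b,\al_i^\vee)=1,\qquad
T_iX_b=X_bT_i\ \text{ if }\ (b,\al_i^\vee)=0.\notag
\end{align}
Let $\Bbbk$ be an algebraically closed field of characteristic $0$.
DAHA, denoted by $\cH$, is the quotient of $\Bbbk[\cB]$ by the
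relations
$$
X_{\delta/2m}=q^{1/2m},\qquad (T_i-t_i^{1/2})(T_i+t_i^{-1/2})=0,
$$
where $t_i^{1/2}$ depends only on the length of $\al_i$.
{\em Throughout, $N$ is even and $q^{1/2m},t_i^{1/2}\in\mu_N$.}

We need the following standard facts; see \cite[Chapter 3]{C1} and
\cite[Section 2]{C2}. There is a lattice $\{Y_b,\ b\in P\}\subset\cB$
with $Y_b=T_{[b]}$ for dominant $b$. The $\Z[\mu_N]$-span of $\cB$ in
$\cH$ is spanned by the $X_aT_wY_b$ with $a,b\in P$, $w\in W$. The
algebra $\cH$ is free over $\Bbbk[X]=\Bbbk[X_b,\,b\in P]$ with basis
$\{T_w,\,w\in W^e\}$. It embeds in the crossed product
$\Bbbk(X)\rtimes W^e$ by
\begin{equation}\label{DL}
T_i=t_i^{1/2}+a_i(X_{\al_i})(s_i-1),\qquad
a_i(y)=\frac{t_i^{1/2}y-t_i^{-1/2}}{y-1}.
\end{equation}
The same formula defines the {\em polynomial representation\,}
$\mathscr X=\Bbbk[X]$. It is induced from the character
$T_i\mapsto t_i^{1/2}$, $Y_b\mapsto\la_0(b)^{-1}$ of
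$\langle T_1,\dots,T_n,Y_b\rangle$, where
$\la_0(b)=\prod_{\al>0}t_\al^{-(b,\al^\vee)/2}$.
\smallskip

{\sf Automorphisms.}
The group $\cB$ has an involution $\varepsilon$, which transposes
$X_b$ and $Y_b$ and inverts $T_1,\dots,T_n$ and $X_{\delta/2m}$. The
automorphism $\tau_+$ fixes $T_1,\dots,T_n$ and all $X_b$, and
\begin{equation}\label{tauplus}
\tau_+(T_0)=X_{\al_0}^{-1}T_0^{-1},\qquad
\tau_+(\pi)=X_{\pi(\La)-\La}\,\pi .
\end{equation}
Together with $\tau_-=\varepsilon\tau_+\varepsilon$, it generates an
action in $\cB$ and $\cH$ of the {\em projective\,} $PSL_2(\Z)$, which
is the braid group $Br_3$. The outer action factors through
$SL_2(\Z)$. The element $\sigma=\tau_+\tau_-^{-1}\tau_+$ fixes
$T_1,\dots,T_n$ and sends $X_b$ to $Y_b^{-1}$.

The translations $[Nb]$ act trivially in $\Bbbk[X]$, so $W^e$ acts
there through a finite group. Its invariants are central in $\cH$.
Hence $\cH$ is a finite module over the central subalgebra
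$\mathcal Z$ generated by $\Bbbk[X]^{W^e}$ and its $\sigma$-image. In
particular, irreducible modules are finite-dimensional.

For a module $(V,\varrho)$ and an automorphism $\phi$, we write
$V^\phi$ for $(V,\varrho\circ\phi)$. The {\em modular orbit\,} of $V$ is
the $SL_2(\Z)$-orbit of its isomorphism class. If it is one point, $V$
is called {\em invariant}.

\begin{definition}
An irreducible module $V$ is {\sf rigid} if it is an isolated point of
the variety of isomorphism classes of irreducible modules of dimension
$\dim V$. It is {\sf perfect} if it is an invariant quotient of
$\mathscr X$.
\end{definition}

The dim-rigid modules of \cite{C3} are rigid. A variety has finitely
many isolated points, so rigid modules have finite modular orbits.
Perfect modules are those of \cite{C2} (see Lemma \ref{PERFECT}); they
need not be $X$-semisimple. The nonsymmetric Verlinde algebras of all
root systems are examples \cite[Section 3.10]{C1}.

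\subsection{\bf Gauge automorphisms}
The $X$-weights of an irreducible module lie in one finite orbit
$O=W^e\la\subset\Hom(P,\Bbbk^*)$. Let $\cO=\prod_{\mu\in O}\cO_\mu$ be
the completion of $\Bbbk[X]$ at $O$, with idempotents $1_\mu$ and total
ring of fractions $\cK$. The action of $\cH$ extends to the algebra
$$
\cH_O=\cO\otimes_{\Bbbk[X]}\cH\ \subset\ \cK\rtimes W^e .
$$
We use two kinds of automorphisms of $\cK\rtimes W^e$.

For $\kappa\in\Bbbk^*$, the {\em dilation\,} $\psi_\kappa$ fixes $W^e$
and multiplies the local coordinates $\log(X_b/\mu(b))\in\cO_\mu$ by
$\kappa$.

For a cocycle $c\in Z^1(W^e,\cO^*)$, the {\em gauge automorphism\,}
$\theta_c$ fixes $\cK$ and sends $w$ to $c(w)w$. We call $c$
{\em admissible\,} if $c(s_i)\in1+(X_{\al_i}-1)\cO$ for all $i$.
Evaluating $c$ at the points of $O$ gives its {\em constant part\,}
$c_0\in Z^1(W^e,(\Bbbk^*)^O)$.

Admissible constant cocycles form a diagonalizable algebraic group
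$Z$; let $Z^\circ$ be its identity component. Let $D_\la$ be the
quotient of the stabilizer $W^e_\la$ by the subgroup generated by the
reflections $s_{\tal}\in W^e_\la$.

\begin{lemma}\label{GAUGE}
(i) The dilations and the $\theta_c$ for admissible $c$ preserve
$\cH_O$. One has $\tau_+=\theta_c$ for $c(w)=X_{w(\La)-\La}$.

(ii) The map sending $c$ to the character $w\mapsto c(w)(\la)$ of
$W^e_\la$ is a surjection $Z\to\Hom(D_\la,\Bbbk^*)$ with connected
kernel.

(iii) The class of a rigid module $V$ with weights in $O$ is fixed by
all $\psi_\kappa$, and by $\theta_c$ for every admissible $c$ with
$c_0\in Z^\circ$.
\end{lemma}

\begin{proof}
$(i)$ A dilation multiplies $X_{\al_i}-1$ and $t_iX_{\al_i}-1$ by
units of $\cO$. By (\ref{DL}), it multiplies $T_i-t_i^{1/2}$ by a
unit. Next,
$$
\theta_c(T_i)=c(s_i)T_i+(t_i^{1/2}-t_i^{-1/2})
\frac{c(s_i)-1}{X_{\al_i}-1}\ \in\ \cH_O .
$$
For the cocycle in $(i)$, one has $c(s_0)=X_{\al_0}^{-1}$ and
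$c(s_i)=1$ for $i>0$. This gives (\ref{tauplus}).

$(ii)$ By Shapiro's lemma, constant cocycles modulo coboundaries are
the characters of $W^e_\la$, and the coboundaries form a torus. Since
$(P,\al^\vee)=\Z$, the reflection $s_{\tal}$ fixes $\mu$ if and only if
$X_{\tal}(\mu)=1$. So a constant $c$ is admissible if and only if
$c(s_i)(\mu)=1$ whenever $s_i\mu=\mu$. For $\mu=w\la$, the number
$c(s_i)(\mu)$ is the value of the character at $w^{-1}s_iw$. Every
reflection in $W^e_\la$ has this form.

$(iii)$ Write $c=c_0c_1$. The cocycles $\exp(\kappa\log c_1)$ are
admissible for all $\kappa\in\Bbbk$. Twist $V$ by them, by $Z^\circ$,
or by the dilations. Since $\cO$ acts through a finite-dimensional
quotient, in each case we obtain an algebraic family of irreducible
modules. Its base is connected and it contains $V$. By rigidity, all
its members are isomorphic to $V$.
\end{proof}

\subsection{\bf Finite modular orbits}
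For a weight $\la$, let $R_\la=\{\al\in R:\la(\al)^N=1\}$.

\begin{lemma}\label{HOLON}
Let $b\in P$ be orthogonal to $R_\la$. Then $[Nb]1_\la$ is an
invertible central element of $1_\la\cH_O1_\la$. If $V$ is irreducible
and has the weight $\la$, this element acts in $1_\la V$ by a scalar
$\omega_b(V)\ne0$, and for admissible $c$,
\begin{equation}\label{omega}
\omega_b(V^{\theta_c})=c([Nb])(\la)\,\omega_b(V).
\end{equation}
\end{lemma}

\begin{proof}
If $X_{\al_i}(\mu)\notin\mu_N$, then $s_i\mu\neq\mu$ and
$a_i(X_{\al_i})$ is a unit at $s_i\mu$. So in this case
$s_i1_\mu=a_i(X_{\al_i})^{-1}1_{s_i\mu}T_i1_\mu$ belongs to $\cH_O$.

Take a reduced decomposition $[Nb]=\pi s_{i_l}\cdots s_{i_1}$. The
roots $s_{i_1}\cdots s_{i_{j-1}}(\al_{i_j})$ change sign under $[Nb]$.
Hence their nonaffine parts are not orthogonal to $b$, and do not
belong to $R_\la$. The previous observation applies at every step, and
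$[Nb]1_\la\in\cH_O$. The same holds for $-b$.

The image of $W^e_\la$ in $W$ fixes $\la^N$. By Steinberg's theorem for
the simply connected torus $\Hom(P,\Bbbk^*)$, the stabilizer of $\la^N$
is generated by the $s_\al$ with $\al\in R_\la$. So it fixes $b$.
Thus $[Nb]$ commutes with $W_\la^e$. It also commutes with $\cK$, and
is therefore central in $1_\la(\cK\rtimes W^e)1_\la$. Finally,
$1_\la V$ is irreducible over $1_\la\cH_O1_\la$, and we apply Schur's
lemma.
\end{proof}

\begin{theorem}\label{FINITE}
For any $k\geq1$, the set $S_k$ of classes of irreducible
$\cH$-modules with modular orbits of size at most $k$ is finite. The
eigenvalues of $X_b,Y_b$ in these modules are roots of unity, and the
modules are defined over $\Qb$.
\end{theorem}

\begin{proof}
Let $V\in S_k$, and let $\la$ be its weight. The class of $V$ is fixed
by $\tau_+^{k!}$. The value at $[Nb]$ of the cocycle of $\tau_+$ is
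$X_b^N$. So (\ref{omega}) gives $\la(b)^{Nk!}=1$ for all
$b\in P\cap R_\la^\perp$. Therefore $\la^{Nk!}$ is trivial on
$\Z R_\la\oplus(P\cap R_\la^\perp)$, which is one of finitely many
sublattices of finite index in $P$. Thus $\la$ has finite order,
bounded in terms of $R,N,k$.

This applies to $V^\sigma$ too, i.e.\ to the $Y$-weights of $V$. Hence
$\mathcal Z$ acts in the modules from $S_k$ through finitely many
characters. As $\cH$ is finite over $\mathcal Z$, the set $S_k$ is
finite. These characters take algebraic values on the natural
$\Qb$-form of $\mathcal Z$, so $V$ comes from a finite-dimensional
$\Qb$-algebra.
\end{proof}

In rank one, the first step of this proof is familiar from the study
of algebraic solutions of Painlev\'e VI; cf.\ \cite{DM}.

\subsection{\bf Rigidity at roots of unity}
Let $n_1,\dots,n_n$ be the coefficients of the highest root of $R$,
and set
\begin{equation}\label{edef}
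e=|P/Q|\cdot\operatorname{lcm}(n_1,\dots,n_n).
\end{equation}
So $e=n+1,\,4,\,4,\,8$ for $A_n,B_n,C_n,D_n$, and
$e=18,\,24,\,60,\,12,\,6$ for $E_6,E_7,E_8,F_4,G_2$.

We use the following standard fact. The roots that are trivial at a
point of finite order of the torus form a subsystem $R'$. Up to $W$,
its basis is a proper subset $J$ of the extended Dynkin diagram. The
torsion subgroup of $Q/\Z R'$ has order $\gcd(n_i,\,i\notin J)$, where
$n_0=1$.

\begin{proposition}\label{RIGID}
Let $V$ be rigid.

(i) Every weight $\la$ of $V$ satisfies $\la^{Ne}=1$.

(ii) The automorphism $\tau_+^e$ fixes the class of $V$.

(iii) In types $A_{n\le4},B_n,C_n,G_2$, the principal congruence
subgroup $\Gamma(e)$ fixes the class of $V$.
\end{proposition}

\begin{proof}
$(i)$ Suppose that $0\ne b\in P$ is orthogonal to $R_\la$. The linear
parts of the elements of $W^e_\la$ fix $b$, so $[a]w\mapsto m(a,b)$ is
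a homomorphism $W^e_\la\to\Z$. It kills the reflections and is nonzero
at $[Nb]$. By Lemma \ref{GAUGE}$(ii)$, there is $c\in Z^\circ$ with
$c([Nb])(\la)\ne1$. Then (\ref{omega}) contradicts
Lemma \ref{GAUGE}$(iii)$. So $R_\la$ has rank $n$, and
$[P:\Z R_\la]$ divides $e$.

$(ii)$ By Lemma \ref{GAUGE}, it suffices to show that $e$ kills the
torsion of $D_\la^{ab}$. Identify the roots of unity in $\Bbbk$ and in
$\C$. Write $q=\exp(2\pi\imath\hbar)$ and
$\la(b)=\exp(2\pi\imath(b,x))$, where $x\in\R^n/Q^\vee$. For $a\in Q$,
the element $[a]$ sends $x$ to $x+\hbar a$.

Let $l_\al$ be the order of $q^{\nu_\al}$. Then $R^*=\{l_\al\al\}$ is a
root system similar to $R$ or to $R^\vee$, so it has the same set of
numbers $n_i$. Its coroot lattice is $Q^\vee+\hbar Q$, and its root
lattice is $Q^*=\{a\in Q:\hbar a\in Q^\vee\}$. Let
$R^*_x=\{\beta\in R^*:(\beta,x)\in\Z\}$.

One has $l_\al\al\in R^*_x$ if and only if some reflection
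$s_{\al+j\nu_\al\delta}$ fixes $\la$. Such $j$ then fill a class modulo
$l_\al$, so $[l_\al\al]$ is a product of two reflections fixing $\la$.
The linear part of any element of $W^a_\la$ fixes $x$ modulo
$Q^\vee+\hbar Q$, and so lies in the Weyl group of $R^*_x$. Hence
$W^a_\la$ is generated by its reflections and $[Q^*]$.

Thus the image $D'$ of $W^a_\la$ in $D_\la$ is a quotient of
$Q^*/\Z R^*_x$. The kernel is finite, because the translations in the
reflection subgroup belong to the real span of $R^*_x$. So the order
of the torsion of $D'$ divides some $n_i$. The index $[D_\la:D']$
divides $|\Pi|$. The transfer $D_\la^{ab}\to D'$ followed by the
natural map $D'\to D_\la^{ab}$ is the multiplication by this index.
This gives $(ii)$.

$(iii)$ Part $(ii)$ applies to the whole modular orbit. For $l\le5$,
the normal closure of $\tau_+^l$ in $SL_2(\Z)$ is $\Gamma(l)$. This
leaves only $G_2$.

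In this type $-1\in SL_2(\Z)$ acts by an inner automorphism, since
$-1\in W$ (see Section \ref{sec:space}). By the proof of $(ii)$, the
cycles of $\tau_+$ in the orbit have lengths $w_j\le3$. The genus
formula for the stabilizer of $V$ in $PSL_2(\Z)$ forces the genus to
be $0$, and reads
$$
\textstyle\sum_j(6-w_j)+3e_2+4e_3=12,
$$
where $e_2,e_3$ count the elliptic points. If both lengths $2$ and $3$
occur, then $e_2=e_3=0$ and the lengths are $1,2,3$. But the
torsion-free subgroups of index $6$ have cusp widths $(2,2,2)$ or
$(1,1,4)$. So $\tau_+^2$ or $\tau_+^3$ is trivial on the orbit.
\end{proof}

\subsection{\bf Perfect modules}
The next lemma is a variant of the description of the radical in
\cite{C2}.

\begin{lemma}\label{PERFECT}
An invariant irreducible module $V$ is perfect if and only if it
contains $v\neq0$ such that
\begin{equation}\label{sph}
T_iv=t_i^{1/2}v\ \ (1\le i\le n),\qquad X_bv=\la_0(b)v\ \ (b\in P).
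\end{equation}
For given parameters there is at most one perfect module. It is
defined over $F=\Q(\mu_N)$, and $v$ is unique up to proportionality.
\end{lemma}

\begin{proof}
Since $V^\sigma\simeq V$, the solutions of (\ref{sph}) correspond to
the homomorphisms $\mathscr X\to V$. The kernel $I$ of a nonzero
homomorphism is an ideal of $\Bbbk[X]$. It vanishes at $\la_0$, because
$\la_0$ is a weight of $V$. So $I$ lies in the proper submodule
$Rad=\{f:(Hf)(\la_0)=0\text{ for all }H\in\cH\}$, and $I=Rad$ by the
irreducibility of $V$. This submodule is defined over $F$. Schur's
lemma gives the uniqueness of $v$.
\end{proof}

\section{\sc The Galois action}

\subsection{\bf Elliptic configuration space}\label{sec:space}
Let $\Omega$ be the set of
$x=\tau\La+z+\zeta\delta\in\mathbf L\otimes\C$ such that $\Im\tau>0$ and
$(x,\tal^\vee)\notin\Z$ for all $\tal$. The group
$\mathbb W=W^e\ltimes\tP$ acts in $\Omega$, with $\tP$ acting by shifts.

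Fix a lift to the universal cover of $\Omega$ of the convex set
$$
\Omega_+=\{x:\ \Im(x,\al_i^\vee)>0\ \text{ for }\ 0\le i\le n\}.
$$
The shifts by $b\in\mathbf L$ and the elements of $\Pi$ have unique
lifts $X_b$, $\pi$ preserving it. Let $T_i$ be the lift of $s_i$ given
by a path from $\Omega_+$ to $s_i\Omega_+$ that crosses their common
wall where $-1<(x,\al_i^\vee)<0$. Comparing the crossing points gives
(\ref{rel}) for all $b\in\mathbf L$.

By van der Lek's theorem, {\em these elements identify $\cB$ with the
group of all lifts of $\mathbb W$ to the universal cover of $\Omega$}.
See \cite{Lek} and \cite[Section 3]{Ion}, up to the choice of
orientations. It is stated there for $W^a\ltimes(Q\oplus\Z\delta)$.
The extended version follows, since the $T_i$ and the $X_b$ with
$b\in Q\oplus\Z\delta$ generate a normal subgroup of $\cB$ with the
quotient $\mathbb W/(W^a\ltimes(Q\oplus\Z\delta))$.

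The group $SL_2(\Z)$ acts in $\Omega\times\C^*$ by
$$
(\tau,z,\zeta,\varpi)\mapsto\Bigl(\frac{a\tau+b}{c\tau+d},\
\frac z{c\tau+d},\ \zeta+\frac{c\,(z,z)}{2(c\tau+d)},\
(c\tau+d)\varpi\Bigr).
$$
Let us check that it induces the outer action generated by $\tau_\pm$.
The map $\tau\mapsto\tau+1$ lifts to $X_\La$, and (\ref{rel}) shows that
$\tau_+$ is the conjugation by $X_\La^{-1}$.

For $\tau_-$ we follow \cite{Ion}. Put $z=\xi+\tau\eta$ with real
$\xi,\eta$, and $\zeta'=\zeta+(z,\eta)/2$. Then $SL_2(\Z)$ acts linearly
on $(\xi,\eta)$ and fixes $\zeta'$. The shift by $b\in P$ and the
element $[b]$ send $(\xi,\eta,\zeta')$ respectively to
$$
\bigl(\xi+b,\ \eta,\ \zeta'+(b,\eta)/2\bigr),\qquad
\bigl(\xi,\ \eta+b,\ \zeta'-(b,\xi)/2\bigr).
$$
Take the base point $\xi=\eta=\epsilon\rho$ with small $\epsilon>0$.
For dominant $b$, the straight paths in the directions $(b,0)$ and
$(0,b)$ represent $X_b$ and $T_{[b]}=Y_b$. So the involution
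$(\xi,\eta,\zeta')\mapsto(\eta,\xi,-\zeta')$, which reverses the
half-turns $T_1,\dots,T_n$, induces $\varepsilon$. It interchanges the
two unipotent generators of $SL_2(\Z)$, as required.
\smallskip

{\sf The model over $\Q$.}
Let $\cE$ be the Weierstrass curve over
$\cS=\operatorname{Spec}\Q[g_2,g_3,\Delta^{-1}]$. Write
$m(z,z)=\sum_kr_k(z,c_k)^2$ with $r_k\in\Z$ and $0\ne c_k\in Q^\vee$.
Elements of $Q^\vee$ define homomorphisms $\cE\otimes P\to\cE$. Consider
the line bundle $\bigotimes_kc_k^*\cO_{\cE}(2\cdot0)^{\otimes r_k}$ on
$\cE\otimes P$, trivialized over the origin by the invariant
differential. By the theorem of the cube, it depends only on the
quadratic form. So it has a unique $W$-action that is trivial over the
origin.

Let $\cU$ be the associated $\mathbb G_m$-torsor, restricted to the
complement of the kernels of all $\al^\vee$. This is a smooth affine
$\Q$-variety with a faithful action of $W$. It is uniformized as
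follows. The pair $(\tau,\varpi)$ gives the curve $\C/(\Z+\tau\Z)$ with
the differential $2\pi\imath\varpi\,dy$. With
$\mathsf q=\exp(2\pi\imath\tau)$ and $\mathsf y=\exp(2\pi\imath y)$, set
$$
\varphi(y)=\varpi^2(\mathsf y-2+\mathsf y^{-1})\prod_{j\ge1}
\frac{(1-\mathsf q^j\mathsf y)^2(1-\mathsf q^j\mathsf y^{-1})^2}
{(1-\mathsf q^j)^4},\qquad
\Theta=\prod_k\varphi\bigl((z,c_k)\bigr)^{r_k}.
$$
The standard transformation laws of $\varphi$ show that $\Theta$ and
$\exp(4\pi\imath m\zeta)$ have the same factors of automorphy for $\tP$,
$[P]$ and $SL_2(\Z)$. Their ratio is the fiber coordinate of $\cU$ with
respect to the canonical rational section. Thus
$$
[\cU(\C)/W]=[(\Omega\times\C^*)/(\mathbb W\rtimes SL_2(\Z))].
$$

Let $\cG$ be the fundamental group of this orbifold. Then
$\cG/\cB=\pi_1(\cS(\C))=Br_3$, and $X_\La$ maps to a standard generator
of $Br_3$. We denote profinite completions by hats. Since $\cB$ is
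finitely generated and $Br_3$ is good in the sense of
\cite[I.2.6]{Se1}, the map $\hat\cB\to\hat\cG$ is injective. Let
$\boldsymbol\pi=\pi_1([\cU/W])$ be the arithmetic fundamental group.
Then $\boldsymbol\pi/\hat\cG=G_\Q$ and
$\boldsymbol\pi/\hat\cB=\pi_1(\cS)$.

\subsection{\bf Absolute Galois group}
Let $\chi=\chi(g)\in\hat\Z^*$ be the cyclotomic character of
$g\in G_\Q$. We recall Ihara's element $f_g$ \cite{Ih}.

Let $M_0$ be the maximal extension of $\Qb(u)$ unramified outside
$0,1,\infty$, realized by functions on the interval $(0,1)$. Its Galois
group is the free profinite group on the loops $\gamma_0,\gamma_1$
around $0,1$. Let $g_0$ and $g_1$ be the automorphisms of $M_0$ that
apply $g$ to the Puiseux coefficients in $u$ and in $1-u$ respectively.
Define $f_g$ by $g_1=f_g(\gamma_0,\gamma_1)\,g_0$.

Both $g_0$ and $g_1$ fix $u^{1/k}$ and $(1-u)^{1/k}$, so $f_g$ lies in
the closed commutator subgroup. If $\Sigma$ is a set of primes and $g$
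belongs to an inertia group at a prime not in $\Sigma$, then $f_g$ is
trivial in the maximal pro-$\Sigma$ quotient. This is Grothendieck's
specialization theorem, with the tangential base points of
\cite[\S15]{Del}.

\begin{theorem}\label{TATE}
There is a splitting $\boldsymbol\pi=\hat\cG\rtimes G_\Q$ such that the
conjugation $\phi_g$ by $g\in G_\Q$ satisfies
\begin{align}\label{tate}
&\phi_g(X_b)=X_b^{\chi}\ \ (b\in\mathbf L),\qquad
\phi_g(\pi)=\pi\ \ (\pi\in\Pi),\\
&\phi_g(T_i)=f_g(X_b,T_i^2)^{-1}\,T_i^{\chi}\,f_g(X_b,T_i^2)
\quad\text{if }\ (b,\al_i^\vee)=1,\ \ 0\le i\le n.\notag
\end{align}
\end{theorem}

\begin{proof}
We use the coordinates
$$
u_i=\exp(2\pi\imath(x,\al_i^\vee))\ \ (0\le i\le n),\quad
u_{n+1}=\exp(4\pi\imath m\zeta),\quad u_{n+2}=\varpi .
$$
The first $n+2$ of them form a basis of the characters of
$\mathbf L\otimes\C^*$. The set $\Omega_+$ is given by $|u_i|<1$ for
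$i\le n$, and $\mathsf q$ is a monomial in $u_0,\dots,u_n$ with positive
exponents.

{\sf The splitting.}
The field $\Q(\cU)$ is generated by $g_2,g_3$, the Weierstrass
coordinates of the points $(z,\al_i^\vee)$ for $1\le i\le n$, and
$u_{n+1}/\Theta$. By their $\mathsf q$-expansions, these are quotients of
convergent power series in $u_0,\dots,u_{n+2}$ with rational
coefficients.

Let $M$ be the maximal extension of $\Q(\cU)$ unramified over $\cU$, so
that $\boldsymbol\pi=\Gal(M/\Q(\cU)^W)$. Let $\cR$ be the integral closure
of $\Q[\cU]$ in $M$. Its elements are holomorphic functions on the
universal cover of $\Omega\times\C^*$. Near $u=0$ they have finite
monodromy and, being integral over $\Q[\cU]$, moderate growth. So they
are Puiseux series in the $u_j$ with exponents bounded below.

The group $\operatorname{Aut}(\C)$ acts on the coefficients of formal
Puiseux series and fixes $\Q(\cU)$. It preserves $M$, which is normal
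over $\Q(\cU)$, and has finite orbits there. So all coefficients are
algebraic, and we obtain a section $G_\Q\to\boldsymbol\pi$. The element
$X_b$ multiplies the fractional monomials by roots of unity, and $\pi$
permutes them. This gives the first line of (\ref{tate}).

{\sf Reduction to one variable.}
Fix $i\le n$. Put $u=u_i$, and let $\mathbf u$ stand for the other
coordinates. The reflection $s_i$ sends $u\mapsto u^{-1}$ and
$u_j\mapsto u_ju^{k_j}$ for certain $k_j\in\Z$. It permutes the positive
affine roots other than $\al_i$. So the only mirror in the domain
$$
\{\,|u_j|<1,\ |u_ju^{k_j}|<1\ \text{ for }\ j\le n,\ j\ne i\,\}
$$
is $u=1$.

Expand $f\in\cR$ as $\sum_\nu f_\nu(u)\mathbf u^\nu$. The coefficients are
Cauchy integrals over small tori in $\mathbf u$. Hence they continue
along any path in $\C\setminus\{0,1\}$, and $f$ is continued termwise.
Each $f_\nu$ has finitely many branches. These have moderate growth at
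$0$ and $\infty$, because the translates of $f$ by $\cG$ are Puiseux
series. They have moderate growth at $1$, because $f$ is integral over
$\Q[\cU]$. So $f_\nu$ is an algebraic function with algebraic Puiseux
coefficients, i.e.\ $f_\nu\in M_0$.

The maps $f\mapsto f_\nu\mathbf u^\nu$ from $\cR$ to
$M_0[\mathbf u^{\Q}]$ are jointly injective, and they commute with
$T_i$, $X_b$ and $g$. All orbits are finite, so they commute with
profinite words in $T_i,X_b$ too. It remains to check (\ref{tate}) in
$M_0[\mathbf u^{\Q}]$, where $g$ acts as $g_0$ and fixes the
$\mathbf u^\nu$.

{\sf The computation.}
Near $u=1$, use the variables $y=-\log u$ and $u_ju^{k_j/2}$. The series
$y/(1-u)$ and $u$ in $1-u$ have rational coefficients and constant term
$1$. So $g_1$ acts coefficientwise in the new variables as well. Now
$T_i$ fixes the fractional powers of $u_ju^{k_j/2}$ and multiplies
$y^{1/k}$ by a root of unity. Hence $g_1T_ig_1^{-1}=T_i^\chi$, and
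$g_0T_ig_0^{-1}=f_g^{-1}T_i^\chi f_g$.

Let $\La_i\in\mathbf L$ be the element of the dual basis corresponding
to $u_i$. Then $X_{\La_i}$ and $T_i^2$ act in $M_0$ as $\gamma_0$ and
$\gamma_1$, and fix the $\mathbf u^\nu$. This proves (\ref{tate}) for
$b=\La_i$. Any other $X_b$ there differs by a factor commuting with
$T_i$ and $X_{\La_i}$. This factor cancels, since $f_g$ lies in the
commutator subgroup.
\end{proof}

The last computation applies equally to unordered pairs of distinct
points of $\mathbb G_m$. Their fundamental group is
$$
\cA=\langle\, T,X_1,X_2\mid TX_1T=X_2,\ X_1X_2=X_2X_1\rangle .
$$
So $X_j\mapsto X_j^\chi$ and
$T\mapsto f_g(X_1,T^2)^{-1}T^\chi f_g(X_1,T^2)$ define an automorphism
$\phi_g$ of $\hat\cA$. It is the restriction of the action in
$\hat{Br}_3$ from \cite{Dr,IM}.
\smallskip

{\sf Individual curves.}
Let $E$ be given by a Weierstrass equation over a number field $K$, and
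let $\cU_E$ be the fiber of $\cU$. The geometric fundamental group of
$[\cU_E/W]$ is $\hat\cB$. A local parameter at $0\in E$ gives a point
$\epsilon\in E(K[[\epsilon]])$. Lift $\epsilon\otimes\rho$ to the torsor
over $K[[\epsilon]]$. This is a $K$-rational tangential base point of
$\cU_E$; we connect it to $\Omega_+$ within a small neighborhood of
$z=0$. We obtain a homomorphism
\begin{equation}\label{section}
G_K\to\boldsymbol\pi,\qquad g\mapsto\widetilde g=\gamma_g\,g,
\quad\text{where }\ \gamma_g\in\hat\cG .
\end{equation}
The conjugation by $\widetilde g$ is the usual Galois action in $\hat\cB$
attached to $E$.

From now on $\Bbbk=\Qb_p$. A module $(V,\varrho)$ is {\em bounded\,} if
$\cB$ preserves a lattice over the integers of a finite extension of
$\Q_p$. Then $\varrho$ extends to $\hat\cB$, and $V$ can be twisted by
any element of $\boldsymbol\pi$. The stabilizer of the class of an
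irreducible $V$ is closed, since the class is determined by the
character. Modules with finite modular orbits are bounded. Indeed, by
Theorem \ref{FINITE} the operators $X_aT_wY_b$ span a finitely generated
$\Z[\mu_N]$-module.

For odd $k$, the element $T_i^k$ satisfies the quadratic relation with
$t_i^{k/2}$ in place of $t_i^{1/2}$. So (\ref{tate}) shows that
$V^{\phi_g}$ is a module of the DAHA with the parameters
$(q^{1/2m})^\chi$, $(t_i^{1/2})^\chi$. The group $\hat\cG$ preserves the
parameters, by continuity.

\subsection{\bf Galois automorphisms as gauge automorphisms}

\begin{proposition}\label{GALGAUGE}
Let $V$ be bounded and irreducible, with weights in $O$. Assume that
$N\mid N'$, that $\la^{N'}=1$ for $\la\in O$, and that
$\chi(g)\equiv1\bmod N'$. Let $\kappa\in\Z_p^*$ be the $p$-component of
$\chi(g)$. Then $V^{\phi_g}=V^{\theta_c\psi_\kappa}$ for an admissible
cocycle $c$ with $c_0\in Z^\circ$.

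In particular, $V^{\phi_g}\simeq V$ if $V$ is rigid and
$g\in G_{\Q(\mu_{Ne})}$.
\end{proposition}

\begin{proof}
We begin with rank one. Let $t^{1/2}$ be one of the $t_i^{1/2}$, and put
$d=t^{1/2}-t^{-1/2}$, $\mathfrak o=\Z_p[\mu_{N'}]$. Let $H$ be the
quotient of $\mathfrak o[\cA]$ by $T-T^{-1}=d$. Since $\chi$ fixes
$t^{1/2}$, the automorphism $\phi_g$ acts $\mathfrak o$-linearly in the
profinite completion of $H$.

Put $y=X_1X_2^{-1}$. The subalgebra
$H^0=\mathfrak o[y^{\pm1}]\oplus\mathfrak o[y^{\pm1}]T$ is normalized by
$X_1$, because $X_1^{-1}TX_1=y^{-1}T^{-1}$. The element $f_g(X_1,T^2)$ is
a limit of words of degree $0$ in $X_1$, and such words belong to $H^0$.
Therefore
$$
\phi_g(T)=r(y)T+r'(y)\quad\text{for some }\
r,r'\in\mathfrak o[[y^{\hat\Z}]].
$$
We expand $r,r'$ in Taylor series at the points of $\mu_{N'}$. At these
points, $y\mapsto y^\chi$ is the dilation by $\kappa$.

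Let $s$ transpose $X_1$ and $X_2$. As in (\ref{DL}),
$T=a(y)s-d/(y-1)$. So $\phi_g(T)=r(y)a(y)s+B$, where
$B=r'(y)-d\,r(y)/(y-1)$. Applying $\phi_g$ to the identity
$TX_1-X_2T=-dX_2$, we find that $B=-d/(y^\chi-1)$. Thus
\begin{equation}\label{beta}
\phi_g(T)=\beta(y)\,a(y^\chi)\,s-\frac d{y^\chi-1},\qquad
\beta(y)=r(y)\,\frac{a(y)}{a(y^\chi)} .
\end{equation}
The function $\beta$ is regular at each point of $\mu_{N'}$. The
quadratic relation for $\phi_g(T)$ gives
\begin{equation}\label{betainv}
\beta(y)\,\beta(y^{-1})=1 .
\end{equation}

We claim that $\beta(1)=\beta(-1)=1$. If $t=1$, then $T^2=1$, so
$\phi_g(T)=T$ and $\beta=1$. Let $t\ne1$. Comparing the poles at $y=1$ in
the two expressions for $B$, we get $r(1)=\kappa^{-1}$. The value of
$a(y)/a(y^\chi)$ at $1$ is $\kappa$, so $\beta(1)=1$.

Next, $T(y+1)=(1+y^{-1})(T-d)$. So $(y+1)H^0$ is a two-sided ideal, with
the commutative quotient $\mathfrak o\oplus\mathfrak oT$. In this
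quotient $\phi_g(T)=T^\chi$. If $t\ne-1$, then $T^N=1$ and $a(-1)\ne0$,
which gives $r(-1)=1$ and $\beta(-1)=1$. If $t=-1$, then
$(T-t^{1/2})^2=0$ and $r(-1)=\kappa$. In this case $a$ has a simple zero
at $-1$, so the value of $a(y)/a(y^\chi)$ there is $\kappa^{-1}$. Again
$\beta(-1)=1$.

We return to $R$. There is one function $\beta_\nu$ for each root length.
For $w\in W^e$, set
$$
c(w)=\prod_{\tal>0,\ w^{-1}\tal<0}\beta_{\nu_\al}(X_{\tal})\ \in\ \cO^*.
$$
This is a cocycle by (\ref{betainv}), and it is admissible since
$\beta_\nu(1)=1$. Its constant part is given by the same formula for the
values of $\beta_\nu$ on $\mu_{N'}$.

Consider all collections of functions $\mu_{N'}\to\Bbbk^*$, one for each
$\nu$, that satisfy (\ref{betainv}) and equal $1$ at $\pm1$. They form a
torus, and the formula for $c$ maps it homomorphically to $Z$. Hence
$c_0\in Z^\circ$.

For each $i$, choose $b\in P$ with $(b,\al_i^\vee)=1$, and map
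$\cA\to\cB$ by $T\mapsto T_i$, $X_1\mapsto X_b$. Then $y\mapsto X_{\al_i}$.
By (\ref{tate}) and (\ref{beta}), the element $\phi_g(T_i)$ acts in $V$ as
$\theta_c\psi_\kappa(T_i)$. Also $X_b^\chi$ acts as $\psi_\kappa(X_b)$, and
both automorphisms fix $\Pi$. This proves the first claim. The second
follows from Proposition \ref{RIGID}$(i)$ and Lemma \ref{GAUGE}$(iii)$.
\end{proof}

\subsection{\bf Main Theorem}
Given $E/K$ and a finite extension $L/K$, we say that {\em $G_L$ acts
in\,} $(V,\varrho)$ if $V$ is bounded and there is a continuous
homomorphism $h:G_L\to GL(V)$ such that
\begin{equation}\label{acts}
h_g\,\varrho(x)\,h_g^{-1}=\varrho(\widetilde g\,x\,\widetilde g^{\,-1})
\quad\text{for }\ g\in G_L,\ x\in\hat\cB .
\end{equation}

\begin{maintheorem}\label{MAIN}
Let $R$ be any reduced irreducible root system, let
$q^{1/2m},t_i^{1/2}\in\mu_N$, and let $p$ be any prime.

(i) The following conditions on an irreducible $\cH$-module $V$ over
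$\Qb_p$ are equivalent:
\begin{itemize}
\item[(a)] the modular orbit of $V$ is finite;
\item[(b)] for every elliptic curve over a number field $K$, there is
a finite extension $L/K$ such that $G_L$ acts in $V$;
\item[(c)] the same holds for every elliptic curve over $K=\Q$.
\end{itemize}
In (b), the degree $[L:K]$ can be bounded in terms of $R$, $N$ and the
size of the orbit.

(ii) Let $V$ be rigid, with modular orbit $S$. Given $E/K$, set
$K^\circ=K(\mu_{Ne})$ for $e$ from (\ref{edef}). Then
$V^{\widetilde g}\simeq V^{\gamma_g}\in S$ for all $g\in G_{K^\circ}$, and
$G_L$ acts in $V$ for an extension $L/K^\circ$ of degree at most $|S|$.
If $\Gamma(l)$ fixes the class of $V$, one can take $L=K^\circ(E[l])$.
This applies with $l=1$ to invariant rigid modules of any type, and with
$l=e$ to all rigid modules of types $A_{n\le4},B_n,C_n,G_2$.

(iii) Let $V$ be perfect, considered over $F=\Q(\mu_N)$. Let $v\in V$ be
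from (\ref{sph}), and set $V_p=V\otimes_\Q\Q_p$. Then $\varrho$ extends
uniquely to a continuous $F$-semilinear action of
$\boldsymbol\pi=\hat\cG\rtimes G_\Q$ in $V_p$ such that $X_\La$ and $G_\Q$
fix $v$. Here $\boldsymbol\pi$ acts in $F$ through $G_\Q$. For any $E/K$,
the operators $h_g=\varrho(\widetilde g)$ form a semilinear action of the
whole $G_K$ satisfying (\ref{acts}). It is linear on $G_{K(\mu_N)}$.

(iv) The operators $h_g$ from (iii) preserve
$$
V_p^{sym}=\{v'\in V_p:\ T_iv'=t_i^{1/2}v'\ \text{ for }\ 1\le i\le n\}.
$$
If $V$ has a $\cB$-invariant hermitian form with $\langle v,v\rangle=1$,
then $\langle h_gv',h_gv''\rangle=g\langle v',v''\rangle$.

(v) In each of (i,ii,iii), there is a lattice stable under $\hat\cB$ and
all $h_g$. Let $\mathfrak B_{p,k}$ be the image of $\cB$ in its reduction
modulo $p^k$. Then $G_L$ acts in $\mathfrak B_{p,k}$ by conjugation with
the $h_g$, and the corresponding cover of $[\cU_E/W]$ is defined over $L$.
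Here $L=K$ in case (iii).
\end{maintheorem}

\begin{proof}
For bounded irreducible $V$, the group $G_L$ acts in $V$ if and only if
$V^{\widetilde g}\simeq V$ for all $g\in G_L$. Indeed, in the latter case
$\varrho(x)\mapsto\varrho(\widetilde gx\widetilde g^{\,-1})$ defines a
continuous homomorphism
$G_L\to\operatorname{Aut}(\operatorname{End}V)=PGL(V)$. By Tate's
theorem, any continuous projective representation over $\Qb_p$ of the
absolute Galois group of a number field lifts to a linear one; see
\cite{Pa}.
\smallskip

$(i)$ Assume $(a)$, so that $V\in S_k$ for some $k$. A finite $\cG$-orbit
is a $\hat\cG$-orbit, because stabilizers are closed. The group
$\hat\cG\rtimes G_{\Q(\mu_N)}$ preserves the parameters and normalizes
$\hat\cG$, so it preserves the sizes of modular orbits. Hence it permutes
$S_k$, which is finite by Theorem \ref{FINITE}. The stabilizer of $V$ in
$G_K$ is then closed of index at most $[\Q(\mu_N):\Q]\,|S_k|$. This gives
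$(b)$ and the bound. Obviously $(b)$ implies $(c)$.

Assume $(c)$. We use Serre's Frattini argument \cite[\S10.6]{Se2}. Choose
an open characteristic subgroup $U\subset\hat\cB$ such that $\varrho(U)$
is pro-$p$. Let $\overline\cB$ be the quotient of $\hat\cB$ by the kernel of
the map from $U$ to its maximal pro-$p$ quotient. This is a characteristic
quotient, and $\varrho$ factors through it. It is finitely generated and
virtually pro-$p$. So $\operatorname{Aut}(\overline\cB)$ is a virtually
pro-$p$ group \cite[Theorem 5.7]{DDMS}.

Let $\Sigma$ be the finite set of primes dividing the order of
$\overline\cB$. By (\ref{tate}), the action of $\phi_g$ in $\overline\cB$
depends only on the pro-$\Sigma$ images of $\chi(g)$ and $f_g$. So it is
unramified outside $\Sigma$. By Hermite's theorem and Burnside's basis
theorem, a virtually pro-$p$ quotient of $G_\Q$ unramified outside
$\Sigma$ is finitely generated.

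Therefore the image $J$ of $\pi_1(\cS)=\hat{Br}_3\rtimes G_\Q$ in
$\operatorname{Out}(\overline\cB)$ is finitely generated and virtually
pro-$p$. Its Frattini subgroup $\Phi(J)$ is then open. Since $\cS$ is open
in the affine plane, Hilbert's irreducibility theorem gives
$E\in\cS(\Q)$ such that $G_\Q$ maps onto $J/\Phi(J)$, and hence onto $J$.
Condition $(c)$ for this $E$ shows that the $J$-orbit of $V$ is finite. It
contains the modular orbit, which proves $(a)$.
\smallskip

$(ii)$ By (\ref{section}), $V^{\widetilde g}=(V^{\gamma_g})^{\phi_g}$. The
module $V^{\gamma_g}$ belongs to $S$, so it is rigid. By
Proposition \ref{GALGAUGE}, $\phi_g$ does not change its class. Thus
$G_{K^\circ}$ permutes $S$, and we take for $G_L$ the stabilizer of $V$.

Let $g$ also fix $E[l]$, and hence $\mu_l$. Consider the action of
$\boldsymbol\pi$ on the $l$-torsion points of $\cE$. The element
$\widetilde g$ fixes them by assumption. So does $g\in\boldsymbol\pi$,
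because the $\mathsf q$-expansions of their coordinates have coefficients
in $\Q(\mu_l)$. Thus $\gamma_g$ lies in the closure of the preimage of
$\Gamma(l)$, and fixes the class of $V$. The last claim is
Proposition \ref{RIGID}$(iii)$.
\smallskip

$(iii)$ We first define the action of $G_\Q$. One has
$V_p\otimes_{\Q_p}\Qb_p=\bigoplus_\iota V_\iota$, where $\iota$ runs over
the embeddings $F\to\Qb_p$. The module $V_\iota^{\phi_g}$ is irreducible
and has the same parameters as $V_{\iota g}$. It is invariant, since $g$
normalizes $\hat\cG$.

The line of $v$ is stable under $T_1,\dots,T_n$ and all $X_b$. So
(\ref{tate}) gives
$$
\phi_g(T_i)v=(t_i^{1/2})^\chi v\ \ (i>0),\qquad
\phi_g(X_b)v=\la_0(b)^\chi v .
$$
By Lemma \ref{PERFECT}, there is a unique isomorphism
$V_{\iota g}\to V_\iota^{\phi_g}$ sending $v$ to $v$. The sum of these
isomorphisms is the operator
\begin{equation}\label{rhog}
\varrho(g):\ a\,\varrho(x)v\ \mapsto\ g(a)\,\varrho(\phi_g(x))v
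\qquad(a\in F,\ x\in\hat\cB).
\end{equation}
This formula shows that $\varrho(g)$ preserves $V_p$, and that it is
multiplicative and continuous in $g$. The formula is forced by the
condition $\varrho(g)v=v$.

We turn to $\cG$. The module $V$ is absolutely irreducible and invariant.
The obstruction to extending $\varrho$ to $\cG$ lies in $H^2(Br_3,F^*)$,
which vanishes since $H_1(Br_3)=\Z$ and $H_2(Br_3)=0$. The extensions
differ by characters of $Br_3$, i.e.\ by rescaling $\varrho(X_\La)$. The
element $X_\La$ commutes with $T_1,\dots,T_n$ and all $X_b$, so $v$ is its
eigenvector. Hence exactly one extension has $\varrho(X_\La)v=v$.

Let $\mathcal D$ be the $\Z[\mu_N]\otimes\Z_p$-span of $\varrho(\cB)$. It is
an order in $\operatorname{End}_{F\otimes\Q_p}(V_p)$ normalized by
$\varrho(\cG)$, so $\varrho(\cG)$ is bounded modulo scalars. The operator
$\varrho(X_\La)$ preserves the lattice $\mathcal Dv$, so its determinant is
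a unit. Since $\cG$ is generated by $\cB$ and the conjugates of $X_\La$,
all determinants are units. Therefore $\varrho(\cG)$ is bounded, and
$\varrho$ extends to $\hat\cG$.

Finally, for $\gamma\in\hat\cG$, the operator
$\varrho(g)\varrho(\gamma)\varrho(g)^{-1}\varrho(\phi_g(\gamma))^{-1}$ is
linear and commutes with $\varrho(\hat\cB)$. So it is a scalar, and defines
a continuous character of $\hat\cG/\hat\cB$. This character is trivial at
$X_\La$, because $\phi_g(X_\La)=X_\La^\chi$ and all the factors fix $v$.
Hence it is trivial, and we have a representation of $\boldsymbol\pi$.
\smallskip

$(iv)$ Our base point lies in the formal neighborhood of a $W$-fixed
$K$-point of the torsor. Remove the mirrors from this neighborhood and
divide by $W$. The geometric fundamental group of the result maps onto the
closure of $\langle T_1,\dots,T_n\rangle$, and the mirrors are defined over
$K$. By the branch cycle argument, $\widetilde g$ normalizes this closure
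and sends $T_i$ to a conjugate of $T_i^\chi$ in it. For $v'\in V_p^{sym}$,
we get
$$
T_ih_gv'=h_g\,(\widetilde g^{\,-1}T_i\widetilde g)\,v'
=h_g\bigl(g^{-1}(t_i^{1/2})v'\bigr)=t_i^{1/2}h_gv'.
$$

An invariant sesquilinear form in $V_p$ is unique up to a scalar from
$F\otimes\Q_p$. So each element of $\boldsymbol\pi$ preserves the form
semilinearly up to such a scalar. The scalar is $1$ for $\cB$, and also
for $X_\La$ and $G_\Q$, which fix $v$. Hence it is $1$ for all elements.
\smallskip

$(v)$ The compact group $\hat\cB\rtimes G_L$ acts continuously, so it
preserves a lattice. By (\ref{acts}), the kernel $U_k$ of
$\hat\cB\to\mathfrak B_{p,k}$ is normalized by $G_L$. The open subgroup
$U_k\rtimes G_L$ defines a model of the cover over $L$.
\end{proof}

\rmk
For $A_1$, the group $\cB$ is the product of its central subgroup
$\langle X_{\delta/4}\rangle$ and the group $\cB_1$ of \cite{C3}. The closure
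of $\cB_1$ is the preimage of the torsion of $\hat\cB^{ab}$, so it is
Galois-stable. The modules in the Main Theorem of \cite{C3} are perfect
modules and their twists by sign characters $\varsigma$. For these,
$(iii,iv,v)$ give the action from that theorem without the central
extension and the restriction on $p$. The operator $h_g$ intertwines the
twists by $\varsigma$ and by its Galois conjugate.

\subsection{\bf Compatibility at different roots of unity}
Let $\mathbf A=\Z[\mu_r][\mathsf v^{\pm1}]$ for even $r$, and take
$q^{1/2m},t_i^{1/2}\in\mu_r\mathsf v^{\Z}$. Let $\mathcal V$ be a DAHA-module
that is finitely generated and torsion-free over $\mathbf A$. Assume that
it is perfect over the algebraic closure of the field of fractions. The
deformations $V'_{2n}$ of the Verlinde algebras and the modules
$V^+_{2n+1}$ from \cite{C3} are examples.

Let $\mathcal D$ now be the $\mathbf A$-span of the image of $\cB$ in
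$\operatorname{End}\mathcal V$. Let $\mathfrak B(l,k)$ be the image of $\cB$ in
the finite ring $\mathcal D/(\mathsf v^l-1,k)$. These groups form a projective
system with respect to the divisibility of $l$ and $k$. The group
$\mathfrak B(l,k)$ maps onto the image of $\cB$ modulo $k$ in the
specialization of $\mathcal V$ at any $l$th root of unity.

\begin{corollary}\label{COMPAT}
For any $E/K$, the action of $G_K$ in $\hat\cB$ descends to
$\mathfrak B(l,k)$ for all $l,k\ge1$, compatibly with all projections.
\end{corollary}

\begin{proof}
Let $\hat{\mathbf A}=\varprojlim\mathbf A/(\mathsf v^l-1,k)$. We let $g$ act in it by
raising $\mathsf v$ and the elements of $\mu_r$ to the power $\chi(g)$. This
preserves the ideals $(\mathsf v^l-1,k)$. So it suffices to show that the
kernel $I$ of
$\hat{\mathbf A}[[\hat\cB]]\to\hat{\mathbf A}\otimes_{\mathbf A}\mathcal D$ is stable
under the diagonal action of $G_K$.

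Consider the homomorphisms $\iota:\mathbf A\to\Qb_p$, for all $p$, such that
$\iota(\mathsf v)$ is a root of unity of sufficiently large order. The
specializations $\mathcal V_\iota$ are then perfect.

The ring $\hat{\mathbf A}$ is the product of the completions of $\mathbf A$ at its
maximal ideals. They are flat over $\mathbf A$, and have the form
$\mathfrak o[[\mathsf v-\mathsf v_0]]$ for $p$-adic rings $\mathfrak o$ and roots of
unity $\mathsf v_0$. By the Weierstrass preparation theorem, a nonzero element
of such a ring has finitely many zeros. Hence $I$ is the intersection of the
annihilators of the $\mathcal V_\iota$. By Part $(iii)$ of the Main Theorem,
$\mathcal V_\iota^{\widetilde g}\simeq\mathcal V_{\iota g}$. So $G_K$ permutes these
annihilators.
\end{proof}

\subsection{\bf Some perspectives}\label{sec:persp}
$(a)$ It is natural to ask whether $\Gamma(e)$ fixes all rigid modules for
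every root system. Then $K(\mu_{Ne},E[e])$ would always be sufficient in
Part $(ii)$ of the Main Theorem. We have proved this only in types
$A_{n\le4},B_n,C_n,G_2$. In the other types, Proposition \ref{RIGID} gives the
invariance under the normal closure of $\tau_+^e$, which is smaller. By Part
$(ii)$, what remains is a question about the modular group alone.

$(b)$ The nonreduced systems $C^\vee C_n$ are not treated here. Nor do we show
that the Galois representations from the Main Theorem occur in the cohomology
of algebraic varieties. For rigid modules in rank one this follows from
\cite{Ka}.

\end{document}
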